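# Instance-optimal and spectral contraction of locally private mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asoodeh and Zhang proved that every ε-locally differentially private (LDP) mechanism contracts the χ², KL and squared Hellinger divergences by the factor tanh²(ε/2). This is sharp only for worst-case inputs, and it controls only one direction at a time. We remove both limitations.

First, we show that an explicit functional gives the largest privately achievable divergence within a factor 3, for every pair of inputs and every (ε,δ). Second, we bound the sum of the d largest nontrivial squared singular values of an ε-LDP mechanism by d((e^ε−1)/(e^ε+d))² for d ≤ e^ε. This bound is attained, and d = 1 is the Asoodeh–Zhang theorem. We also find the optimal form of their χ²–total variation inequality. As a consequence we obtain a formula for the sample complexity of locally private testing between any two distributions, and remove the logarithmic gaps in the known minimax rates.

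## 1. Background

A mechanism (Markov kernel) $K$ is $(\varepsilon,\delta)$-LDP if $K(E|x)\le e^\varepsilon K(E|x')+\delta$ for all events $E$ and inputs $x,x'$. It is $\varepsilon$-LDP if this holds with $\delta=0$. Input and output spaces are arbitrary. Throughout, $\varepsilon>0$ and

$$b=e^\varepsilon,\qquad a=\frac1{b-1},\qquad \tau=\frac{b-1}{b+1}=\frac1{1+2a},\qquad \Psi=\frac{(b-1)^2}{b}=\frac1{a(1+a)}.$$

Input laws $P\ne Q$ have densities $p,q$ with respect to $P+Q$. We write $\mathrm{TV}=\frac12\int|p-q|$ and $H^2=\int(\sqrt p-\sqrt q)^2$. *Randomized response* on a partition $B_1,\dots,B_m$ is the $\varepsilon$-LDP mechanism

$$K(j|x)=\frac{a+\mathbf 1\{x\in B_j\}}{1+ma}.$$

The main theorem of Asoodeh and Zhang [AZ] says that, for every $\varepsilon$-LDP $K$,

$$D_f(PK\|QK)\le\tau^2D_f(P\|Q).\tag{1}$$

This holds for χ², KL, $H^2$, and more generally for every operator convex $f$. Their second theorem is

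$$\chi^2(PK\|QK)\le\Psi\min\{4\,\mathrm{TV}^2,\ \mathrm{TV}\}.\tag{2}$$

The strongest related results known to me are the following.

* **Contraction.** Ghazi and Issa [GI] refine the constant in (1) when the total variation coefficient of $K$ is also known. Zamanlooy, Asoodeh, Diaz and Calmon [ZADC] prove a nonlinear bound for hockey-stick divergences. Nuradha, George and Hirche [NGH] extend it to $\delta>0$, and ask whether their $f$-divergence bounds for $\delta>0$ are tight.
* **A fixed pair $(P,Q)$.** On finite alphabets with $\delta=0$, the quantity $\sup_KD_f(PK\|QK)$ is the value of an exponentially large linear program [KOV]. Ghazi, Nasser, Calmon and Issa [GNCI] show that it is attained by randomized response on some partition, which they find by dynamic programming. They obtain a closed form for hockey-stick divergences. For χ², KL and $H^2$ their answer is an optimization over partitions.
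* **Testing.** Pensia, Asadi, Jog and Loh [PAJL] show that (1) and (2) give the correct sample complexity for binary $P,Q$, but can be arbitrarily loose for ternary ones. For general pairs and $\varepsilon>1$ they determine minimax rates up to logarithmic factors. Sequential interaction helps by at most a constant factor [KPJ]. The same holds for full interaction when $\varepsilon=O(1)$ [JMNR].
* **Several directions.** For the spectral sum $S_d$ defined below, (1) gives $S_d\le d\tau^2$. Barnes, Chen and Özgür [BCO] give $S_d\le\min\{(b-1)^2,b\}$.

## 2. Results

### 2.1 A bound that is tight for every pair of inputs

For $y\ge0$ define the hockey-stick divergences

$$e_+(y)=\int\big(p-(1+y)q\big)_+,\qquad e_-(y)=\int\big(q-(1+y)p\big)_+ .$$

For a convex $f\in C^2(0,\infty)$ with $f(1)=0$, put

$$w_+(y)=f''(1+y),\qquad w_-(y)=(1+y)^{-3}f''\big(1/(1+y)\big).$$

Taylor's formula gives the standard representation [SV]

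$$D_f(P\|Q)=\sum_\pm\int_0^\infty w_\pm(y)\,e_\pm(y)\,dy.\tag{3}$$

Call $f$ *admissible* if $w_+$ and $w_-$ are nonincreasing. Every operator convex $f$ is admissible (see §3.2), so χ², KL and $H^2$ are covered. Define

$$U_f(P,Q)=\tau\sum_\pm\int_0^\infty w_\pm(y)\,\big(e_\pm(y)-ay\big)_+\,dy.\tag{4}$$

**Theorem 1.** Let $P\neq Q$, $\varepsilon>0$ and $\delta\in[0,1]$, and put $c=\max\{1/3,\,e^{-\varepsilon}\}$.

**(a)** For every admissible $f$, with the convention $0\cdot\infty=0$,

$$\delta D_f(P\|Q)+c\,(1-\delta)U_f\ \le\ \sup_{K\ (\varepsilon,\delta)\text{-LDP}}D_f(PK\|QK)\ \le\ \delta D_f(P\|Q)+(1-\delta)U_f .$$

A single explicit mechanism achieves the lower bound for all admissible $f$ simultaneously. When $\delta=0$ it has at most $2+2\varepsilon/\ln2$ outputs.

**(b)** For every operator convex $f$ we have $U_f\le\tau^2D_f(P\|Q)$. Moreover,

$$U_{\chi^2}\le\Psi\min\Big\{\frac{2b}{b+1}\mathrm{TV}^2,\ \mathrm{TV}\Big\}.$$

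Thus the upper bound implies both (1) and (2), and no valid bound can improve on it by more than a factor 3 at any $(P,Q,\varepsilon,\delta)$.

The upper bound in (a) comes from integrating the inequality of [ZADC, NGH]. The main new assertion is the matching lower bound. For $\delta=0$ and each fixed $y$, that inequality is known to be attained [GNCI], but by a mechanism that depends on $y$. We need one mechanism that nearly attains the whole integral.

### 2.2 A sharp bound for several directions at once

Let $X\sim Q$ and $Z\sim K(\cdot|X)$. Define

$$S_d(Q,K)=\sup\sum_i\mathbb E\big[\mathbb E[\varphi_i(X)|Z]^2\big],$$

where the supremum is over orthonormal families of at most $d$ mean-zero functions in $L^2(Q)$.

On finite alphabets $S_d=\sigma_1^2+\dots+\sigma_d^2$, where $\sigma_1\ge\sigma_2\ge\cdots$ are the nontrivial singular values of the conditional expectation operator. Classically, $\sup_QS_1(Q,K)$ is the common contraction coefficient of χ², KL and $H^2$. So (1) is the statement $S_1\le\tau^2$. Put

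$$G(t)=t\Big(\frac{b-1}{b+t}\Big)^2=\frac{t}{(1+a+at)^2}.$$

**Theorem 2.** For every $\varepsilon$-LDP $K$, every $Q$ and every $d\ge1$,

$$S_d(Q,K)\le G(\min\{d,b\})=\begin{cases}d\left(\dfrac{e^\varepsilon-1}{e^\varepsilon+d}\right)^2,&d\le e^\varepsilon,\\[3mm]\dfrac{(e^\varepsilon-1)^2}{4e^\varepsilon},&d\ge e^\varepsilon.\end{cases}$$

Some $(Q,K)$ attains equality whenever $d\le e^\varepsilon$ or $e^\varepsilon$ is an integer. In the remaining cases some $(Q,K)$ attains at least $0.97$ of the bound, and the attainable fraction tends to 1 as $d\to\infty$.

For a uniform input on $d+1$ letters, the corresponding optimization underlies the work of Ye and Barg [YB]. Theorem 2 shows that for $d\le e^\varepsilon$ no larger alphabet and no other input law does better. For fixed $d$ and large $\varepsilon$, it shows that the loss $d-S_d$ is at least $(2+o(1))\,d(d+1)e^{-\varepsilon}$. Inequality (1) gives only $(4+o(1))\,de^{-\varepsilon}$.

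### 2.3 The optimal form of (2)

**Theorem 3.** For $T\in(0,1]$, the maximum of $\chi^2(PK\|QK)$ over $\varepsilon$-LDP $K$ and pairs with $\mathrm{TV}=T$ equals

$$T^2\max\Big\{\Psi,\ \frac1{1+3a}\Big(\frac1a+\frac1{a+T}\Big)\Big\}.$$

Hence the best constant in place of 4 in (2) is $\max\{1,\ 2e^\varepsilon/(e^\varepsilon+2)\}$.

This is a short consequence of the structure theorem of [GNCI]. A Fisher information analogue with the larger constant $2e^\varepsilon/(e^\varepsilon+1)$ is reported in [S].

### 2.4 Statistical consequences

Both corollaries hold for fully interactive protocols, defined in §6. Let $n^*$ be the least number of users for which some $(\varepsilon,\delta)$-LDP protocol tests $P$ against $Q$ with error probabilities summing to at most $1/10$.

**Corollary 4.** Let $V=\delta H^2+(1-\delta)U_{H^2}$. For all $P\ne Q$, $\varepsilon$ and $\delta$,

$$\frac1{8V}\le n^*\le\Big\lceil\frac{14}V\Big\rceil,$$

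and a noninteractive protocol achieves the upper bound. In particular, for $\delta=0$ and $\varepsilon\ge1$,

$$n^*=O\Big(\frac1{H^2}+\frac1{e^\varepsilon H^4}\Big).\tag{5}$$

Together with the standard bound $n^*=O(\mathrm{TV}^{-2})$, inequality (5) matches the ternary examples of [PAJL, Theorem 1.7] up to constants. The upper bounds in [PAJL] lose factors up to $\log^2(1/H^2)$. Also, privacy costs only a constant factor once $e^\varepsilon\ge\max\{e,H^{-2}\}$, whereas [PAJL] required $e^\varepsilon\gtrsim H^{-2}\log(1/H^2)$.

**Corollary 5.** Consider a $d$-parameter model that is differentiable in quadratic mean, with nonsingular Fisher information $I_X$. The transcript $Z$ of any $\varepsilon$-LDP protocol on $n$ i.i.d. samples satisfies

$$\operatorname{tr}(I_X^{-1}I_Z)\le n\,G(\min\{d,e^\varepsilon\}).$$

For $d\le e^\varepsilon$, equality holds for randomized response in the multinomial model on $d+1$ letters, at the uniform distribution.

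## 3. Proof of Theorem 1

### 3.1 The upper bound

We include a short proof of the inequality of [ZADC, NGH]. Fix an event $E$. Let $\ell=\inf_xK(E|x)$ and $\ell+\omega=\sup_xK(E|x)$. Privacy, applied to $E$ and to its complement, gives

$$\ell+\omega\le b\ell+\delta,\qquad 1-\ell\le b(1-\ell-\omega)+\delta.$$

The first inequality gives $\ell\ge a(\omega-\delta)_+$. The sum of the two gives $\omega-\delta\le(1-\delta)\tau$. Therefore

$$\begin{aligned}PK(E)-(1+y)QK(E)&\le\omega e_+(y)-y\ell\\&\le\delta e_+(y)+(\omega-\delta)_+\big(e_+(y)-ay\big)\\&\le\delta e_+(y)+(1-\delta)\tau\big(e_+(y)-ay\big)_+ .\end{aligned}$$

Take the supremum over $E$, repeat with $P$ and $Q$ exchanged, and integrate using (3). This proves the upper bound in (a).

### 3.2 Proof of part (b)

The functions $e_\pm$ are continuous and nonincreasing, and $e_\pm(0)=\mathrm{TV}\in(0,1]$. So there are unique $y_\pm\in(0,b-1]$ with

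$$e_\pm(y_\pm)=ay_\pm.\tag{6}$$

Collapse each of the sets $\{p>(1+y_+)q\}$ and $\{q>(1+y_-)p\}$ to a point. Add mass $a$ to each of these two points, under both $P$ and $Q$. Call the resulting measures $P^*$ and $Q^*$. Each has total mass $1+2a=1/\tau$.

By (6), the likelihood ratios at the two new points are $1+y_+$ and $1/(1+y_-)$. Thus $dP^*/dQ^*$ is $p/q$ clipped to the interval $[1/(1+y_-),\,1+y_+]$. The hockey-stick functions of $(P^*,Q^*)$ equal $e_\pm(y)-ay$ for $y\le y_\pm$ and vanish afterwards. Hence

$$U_f=D_f(\tau P^*\|\tau Q^*).\tag{7}$$

Clipped likelihood ratios play a similar role in robust testing [H] and in centrally private testing [CKMSU].

Up to a multiple of $r-1$, every operator convex $f$ with $f(1)=0$ is a positive mixture of the functions

$$f_\lambda(r)=\frac{(r-1)^2}{\lambda r+1-\lambda},\qquad\lambda\in[0,1];$$

see [LR]. The weights of $f_\lambda$ are $w_+=2(1+\lambda y)^{-3}$ and $w_-=2(1+(1-\lambda)y)^{-3}$. So operator convex functions are admissible. By linearity in $f$, it suffices to prove the first claim of (b) for $f_\lambda$.

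Let $M=\lambda P+(1-\lambda)Q$. Let $u=(r-1)/(\lambda r+1-\lambda)$, where $r$ is the clipped likelihood ratio. Then $u$ takes values in $[-c_-,c_+]$, where $c_+$ and $-c_-$ are its values at the two new points. The function $u$ is the density of $P^*-Q^*$ with respect to $\lambda P^*+(1-\lambda)Q^*$. So (7) gives $U_{f_\lambda}=\tau J$, where

$$J=\int u\,d(P-Q)=\int u^2\,dM+a(c_+^2+c_-^2).\tag{8}$$

Since $\operatorname{Var}_Mu\le(c_++c_-)^2/4\le(c_+^2+c_-^2)/2$, the second expression gives $J\ge(1+2a)\operatorname{Var}_Mu$.

We may assume $D_{f_\lambda}(P\|Q)<\infty$. It is then the squared $L^2(M)$ norm of $d(P-Q)/dM$. Cauchy–Schwarz applied to the first expression in (8) gives

$$J^2\le\operatorname{Var}_M(u)\,D_{f_\lambda}(P\|Q)\le\tau J\,D_{f_\lambda}(P\|Q).$$

Hence $U_{f_\lambda}\le\tau^2D_{f_\lambda}(P\|Q)$.

For χ², take $\lambda=0$. By (8),

$$\tfrac a2(c_++c_-)^2\le J\le(c_++c_-)\mathrm{TV}.$$

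So $c_++c_-\le2\,\mathrm{TV}/a$, and $\tau J\le2\tau\,\mathrm{TV}^2/a=\frac{2b}{b+1}\Psi\,\mathrm{TV}^2$. Also, $y_\pm\le b-1$ gives $c_++c_-\le b-1/b$. Therefore $\tau J\le\tau(b-1/b)\mathrm{TV}=\Psi\,\mathrm{TV}$. This proves (b).

### 3.3 The lower bound

It suffices to treat $\delta=0$. Indeed, given an $\varepsilon$-LDP mechanism $K$, reveal $x$ with probability $\delta$, run $K$ otherwise, and report which was done. This mechanism is $(\varepsilon,\delta)$-LDP, and its output divergence is $\delta D_f(P\|Q)+(1-\delta)D_f(PK\|QK)$.

Append to the input an independent uniform variable $\xi\in[0,1]$, generated by the mechanism. This leaves $e_\pm$ unchanged, and averaging over $\xi$ preserves privacy.

**Step 1: the mechanism.** On $A=\{p>q\}$ put $g=p/q-1\in[0,\infty]$, and define

$$S(y)=a+Q(A\cap\{g>y\}),\qquad s_0=S(y_+),\qquad s_*=a+Q(A).$$

Let $k$ be the least positive integer with $2^ks_0\ge s_*$. Set $s_j=\min\{2^js_0,s_*\}$ for $1\le j\le k$.

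Order $A$ by decreasing $g$, breaking ties by $\xi$. Initial segments of this order take every $Q$-mass in $[0,Q(A)]$. So we can choose initial segments

$$A\cap\{g>y_+\}\subseteq C_1\subseteq\dots\subseteq C_k=A\qquad\text{with}\qquad a+Q(C_j)=s_j.$$

Let $B_1=C_1$, and let $B_j=C_j\setminus C_{j-1}$ for $j\ge2$.

Partition $A'=\{q\ge p\}$ in the same way, with $P,Q$ exchanged and $y_-$ in place of $y_+$. Write $k'$ and $s_*'$ for the corresponding quantities. Let $K$ be randomized response on all $m=k+k'$ blocks. It does not depend on $f$.

**Step 2: there are few blocks.** By the choice of $k$,

$$2^{k-1}a\le2^{k-1}s_0\le s_*\le1+a=ab.$$

So $k\le1+\log_2b$. The same holds for $k'$, which gives the stated bound on $m$.

Since $2(k-1)\le2^{k-1}$, we also have $(k-1)a\le s_*/2$, and likewise $(k'-1)a\le s_*'/2$. Moreover $s_*+s_*'=2a+\int\min(p,q)\le1+2a$. Therefore

$$1+ma\le\tfrac32(1+2a)=\frac3{2\tau}.\tag{9}$$

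**Step 3: two identities.** In Steps 3–5 we work on $A$; the argument on $A'$ is identical. Put

$$W(y)=\int_0^yw_+,\qquad\rho(y)=\int_0^yW.$$

By (6), $e_+(y)-ay=\int_y^{y_+}S$ for $y\le y_+$. Fubini's theorem then gives

$$\int_0^\infty w_+(y)\big(e_+(y)-ay\big)_+dy=\int_0^{y_+}W(y)S(y)\,dy.\tag{10}$$

Let $N_j=a+Q(B_j)$ and $\Delta_j=P(B_j)-Q(B_j)$. Thus $N_1=s_1$, and $N_j=a+s_j-s_{j-1}$ for $j\ge2$. Define

$$n_1(s)=\min(s,s_1),\qquad n_j(s)=\min(s,s_j)-\min(s,s_{j-1})\quad(j\ge2).$$

Each $n_j$ is nondecreasing, with values in $[0,N_j]$.

On $A$ we have $p-q=(p-(1+y_+)q)_++q\min(g,y_+)$. The first term is supported in $B_1$ and has integral $ay_+$. Hence

$$\Delta_j=\int_0^{y_+}\big(a\mathbf 1\{j=1\}+Q(B_j\cap\{g>y\})\big)\,dy=\int_0^{y_+}n_j(S(y))\,dy.\tag{11}$$

The last equality uses $a+Q(C_j\cap\{g>y\})=\min(s_j,S(y))$, which holds because $C_j$ is an initial segment.

**Step 4: a quadratic inequality.** We claim that

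$$\sum_{j=1}^k\frac{n_j(s)^2}{N_j}\ge\frac s2\qquad\text{for }s_0\le s\le s_*.\tag{12}$$

If $s\le s_1$, the first term is $s^2/s_1$. This is at least $s/2$ because $s_1\le2s_0\le2s$.

Otherwise $s_i<s\le s_{i+1}$ for some $1\le i<k$. Put $R=s_i=2^is_0\ge2^ia$. Then

$$\sum_{j\le i}n_j(s)=R,\qquad\sum_{j\le i}N_j=R+(i-1)a\le\tfrac54R,\qquad N_{i+1}\le a+R\le\tfrac32R.$$

Apply Cauchy–Schwarz to the first $i$ terms, use $n_{i+1}(s)=s-R$, and then apply AM–GM. The sum in (12) is at least

$$\frac{4R}5+\frac{2(s-R)^2}{3R}=\frac R2+\Big(\frac{3R}{10}+\frac{2(s-R)^2}{3R}\Big)\ge\frac R2+\frac2{\sqrt5}(s-R)\ge\frac s2 .$$

**Step 5: from (12) to every admissible $f$.** Since $w_+\ge0$ is nonincreasing, $W$ is nondecreasing and concave with $W(0)=0$. So $W(\theta y)\ge\theta W(y)$ for $\theta\in[0,1]$.

The function $\theta_j(y)=n_j(S(y))/N_j$ is nonincreasing with values in $[0,1]$. In particular $\int_0^y\theta_j\ge y\theta_j(y)$. By (11) and the chain rule,

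$$\rho(\Delta_j/N_j)=\int_0^{y_+}W\Big(\int_0^y\theta_j\Big)\theta_j(y)\,dy\ge\int_0^{y_+}W(y)\,\theta_j(y)^2\,dy.$$

Multiply by $N_j$ and sum over $j$. Since $S(y)\in[s_0,s_*]$ for $0\le y\le y_+$, (12) and (10) give

$$\sum_jN_j\,\rho(\Delta_j/N_j)\ge\frac12\int_0^\infty w_+(y)\big(e_+(y)-ay\big)_+dy.\tag{13}$$

**Step 6: conclusion.** Subtracting a multiple of $r-1$, assume $f'(1)=0$. Then $\rho(y)=f(1+y)$.

The output attached to $B_j$ has probability $N_j/(1+ma)$ under $Q$ and $(N_j+\Delta_j)/(1+ma)$ under $P$. So the blocks of $A$ contribute to $D_f(PK\|QK)$ the left side of (13) divided by $1+ma$.

The blocks of $A'$ contribute the analogous sum for the function $\tilde f(r)=rf(1/r)$, which satisfies $\tilde f''(1+y)=w_-(y)$. Adding the two contributions and using (9),

$$D_f(PK\|QK)\ge\frac{U_f}{2\tau(1+ma)}\ge\frac{U_f}3 .$$

For the constant $e^{-\varepsilon}$, use only the two blocks $A$ and $A'$. That is, take $k=k'=1$ and $s_1=s_*$. Then $1+ma=1/\tau$, and (12) is replaced by $s^2/s_*\ge sa/(1+a)=s/b$. The same argument gives $D_f(PK\|QK)\ge U_f/b$. Which of the two mechanisms we use depends only on $\varepsilon$. ∎

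## 4. Proof of Theorem 2

**Upper bound.** The function $G$ increases on $[0,b]$, so it suffices to treat families of exactly $d$ functions. Write $\varphi=(\varphi_1,\dots,\varphi_d)$ and set

$$t=\min\{d,b\},\qquad N=1+a+at,\qquad\alpha=\frac{at(t-1)}{N^2},\qquad\beta=\frac{1+a-at}{N^2}=\frac{a(b-t)}{N^2}.$$

Then $\alpha,\beta\ge0$. Either $t=d$ or $\beta=0$, so $\beta d=\beta t$. It follows that $\alpha+\beta d=t/N^2=G(t)$.

Let $E$ be an output event of positive probability, and let $\kappa(x)=K(E|x)$. We claim that

$$\frac{|\mathbb E_Q[\varphi\kappa]|^2}{\mathbb E_Q\kappa}\le\mathbb E_Q\big[(\alpha+\beta|\varphi|^2)\kappa\big].\tag{14}$$

Privacy gives $0<\sup\kappa\le b\inf\kappa$, and both sides of (14) are homogeneous of degree one in $\kappa$. So we may rescale and assume that $\kappa=a+\psi$ with $0\le\psi\le1$.

Let $\mu=\mathbb E_Q\psi$ and $v=|\mathbb E_Q[\varphi\psi]|^2=|\mathbb E_Q[\varphi\kappa]|^2$. If $\mu=0$, then $v=0$ and (14) is clear. Otherwise, Bessel's inequality and Cauchy–Schwarz give, respectively,

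$$v\le\operatorname{Var}_Q\psi\le\mu(1-\mu),\qquad v\le\mu\,\mathbb E_Q[|\varphi|^2\psi].$$

By the second inequality, the right side of (14) minus the left side is at least

$$F(v)=\alpha(a+\mu)+\beta\Big(at+\frac v\mu\Big)-\frac v{a+\mu}.$$

The function $F$ is affine and $F(0)\ge0$. So it remains to check the other endpoint, $v=\mu(1-\mu)$. There we have the identity

$$(a+\mu)\big[\alpha(a+\mu)+\beta(at+1-\mu)\big]-\mu(1-\mu)=\frac{a(1+a)}{N^2}\big(1-(t+1)\mu\big)^2.$$

To verify it, multiply by $N^2$. On both sides, the coefficients of $1,\mu,\mu^2$ are $a(1+a)$ times $1$, $-2(t+1)$ and $(t+1)^2$, respectively. Hence $F(\mu(1-\mu))\ge0$, and (14) follows.

Now sum (14) over the cells of a finite partition $\mathcal G$ of the output space. The functions $\kappa$ sum to 1, so

$$\mathbb E\big|\mathbb E[\varphi(X)\mid\mathcal G]\big|^2\le\alpha+\beta d=G(t).$$

Let $\mathcal G$ run through increasing finite partitions that generate the σ-field of the random vector $\mathbb E[\varphi(X)|Z]$. Martingale convergence in $L^2$ gives $\mathbb E|\mathbb E[\varphi(X)|Z]|^2\le G(t)$.

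**Sharpness.** Let $Q$ be uniform on $m\le d+1$ letters, and let $1\le\ell<m$. Use the subset mechanism of [YB], which outputs an $\ell$-element set $L$ with probability proportional to $a+\mathbf 1\{x\in L\}$. Take $\varphi$ to be an orthonormal basis of the mean-zero functions. With $\mu=\ell/m$, Parseval's identity gives

$$S_d=\frac{\mu(1-\mu)}{(a+\mu)^2}=G\Big(\frac{m-\ell}\ell\Big).$$

Taking $\ell=1$, which is randomized response, attains $G(j)$ for every integer $1\le j\le d$. This gives both equality cases.

If $d>b$, then one of $j=\lfloor b\rfloor,\lceil b\rceil$ satisfies $j/b\in[2^{-1/2},2^{1/2}]$. For this $j$,

$$\frac{G(j)}{G(b)}=\frac{4jb}{(j+b)^2}\ge\frac{4\sqrt2}{(1+\sqrt2)^2}>0.97.$$

As $d\to\infty$, we can choose $m$ and $\ell$ with $(m-\ell)/\ell\to b$. ∎

## 5. Proof of Theorem 3

We use the following result [GNCI, Corollary 3.2]: for a finite input alphabet, the maximum of $D_f(PK\|QK)$ over finite-output $\varepsilon$-LDP mechanisms is attained by randomized response on a partition of the alphabet. Finite outputs suffice, because an $f$-divergence is the supremum of its values over finite quantizations.

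If $\mathrm{TV}=T$, there are laws $P',Q',R$ with

$$P=TP'+(1-T)R,\qquad Q=TQ'+(1-T)R.$$

So $(P,Q)$ is the image under a channel of the pair

$$P_0=(T,0,1-T),\qquad Q_0=(0,T,1-T).$$

Composing with a channel on the input side preserves $\varepsilon$-LDP. Hence $(P_0,Q_0)$ is extremal, and it remains to compare the partitions of three letters.

* One block gives 0.
* Two blocks $B,B^c$ give
$$\frac{(P_0(B)-Q_0(B))^2}{(a+Q_0(B))(1+a-Q_0(B))}\le\frac{T^2}{a(1+a)}=\Psi T^2,$$
with equality for $B=\{1\}$.
* Three blocks give $\dfrac{T^2}{1+3a}\Big(\dfrac1a+\dfrac1{a+T}\Big)$.

This proves the formula. As $T\downarrow0$, the last coefficient of $T^2$ increases to $\frac2{a(1+3a)}=\frac{2b}{b+2}\Psi$, which gives the best constant. ∎

**Remark.** Take this pair with $\varepsilon=\ln2$ and $T\to0$. The optimum is asymptotic to $T^2/2$, while $U_{\chi^2}\sim2T^2/3$ by (8). So the best universal constant in Theorem 1(a) lies in $[1/3,3/4]$. We do not determine it.

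## 6. Proofs of the corollaries

In a *fully interactive protocol*, users may speak repeatedly and in an adaptive order. Each message is computed from the speaker's datum, the speaker's private randomness, public randomness and the earlier messages. The transcript $Z$ consists of all messages and the public randomness. The protocol is $(\varepsilon,\delta)$-LDP if the law of $Z$ satisfies the privacy inequality whenever one user's datum is changed.

For i.i.d. data $X_1,\dots,X_n$ we use two standard facts; compare [JMNR, BCO].

1. The channel $K_i$ from $X_i$ to $Z$, obtained by averaging over the other data, is $(\varepsilon,\delta)$-LDP.
2. The data are conditionally independent given $Z$. This holds because the likelihood of a transcript is a product of factors, each involving only one user's datum.

Let $h$ be square integrable with mean zero, and put $m_i=\mathbb E[h(X_i)|Z]$. The second fact gives

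$$\mathbb E[m_im_j]=\mathbb E[h(X_i)h(X_j)]=0\qquad(i\ne j).\tag{15}$$

**Proof of Corollary 5.** Let $\varphi$ be the score multiplied by $I_X^{-1/2}$. Its coordinates are orthonormal and have mean zero. The score of $Z$ is the conditional expectation of the score of the sample. Applying (15) to each coordinate,

$$\operatorname{tr}(I_X^{-1}I_Z)=\mathbb E\Big|\sum_i\mathbb E[\varphi(X_i)|Z]\Big|^2=\sum_i\mathbb E\big|\mathbb E[\varphi(X_i)|Z]\big|^2.$$

Apply Theorem 2 to each $K_i$. The equality case is the example $m=d+1$, $\ell=1$ of §4. ∎

**Proof of Corollary 4.**

*Upper bound.* Every user applies the mechanism of Theorem 1, for which $H^2(PK,QK)\ge V/3$. The errors of the likelihood ratio test sum to at most

$$\big(1-\tfrac12H^2(PK,QK)\big)^n\le e^{-nV/6}.$$

This is at most $1/10$ when $n\ge14/V$.

*Lower bound.* Run the protocol on i.i.d. data from $(P+Q)/2$, and take $h=(p-q)/(p+q)$. All densities below are relative to the resulting law of $Z$.

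The laws $PK_i$ and $QK_i$ have densities $1+m_i$ and $1-m_i$. By Theorem 1,

$$\mathbb Em_i^2\le\mathbb E\Big[2-2\sqrt{1-m_i^2}\Big]=H^2(PK_i,QK_i)\le V.$$

By conditional independence, the transcript laws under $P^{\otimes n}$ and $Q^{\otimes n}$ have densities $\prod_i(1+m_i)$ and $\prod_i(1-m_i)$. Both products are at least

$$1-\Big|\sum_im_i\Big|-4\sum_im_i^2 .$$

If some $|m_i|>1/2$, this holds because the displayed quantity is negative. Otherwise it follows from $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$ and from $e^z\ge1+z$.

The errors of any test sum to at least the expectation of the smaller density. By (15), this expectation is at least $1-\sqrt{nV}-4nV$. That exceeds $1/10$ when $nV\le1/8$.

*Proof of (5).* For $H^2$, both weights equal $w(y)=\frac12(1+y)^{-3/2}$, which is a probability density on $[0,\infty)$. Let $h_\pm=\int we_\pm$, so that $h_++h_-=H^2$. For $z\ge0$ and $Y=(1+z)^2-1$,

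$$\int_0^Yw=\frac z{1+z},\qquad\int_0^Yy\,w(y)\,dy=\frac{z^2}{1+z}.$$

Since $e_\pm$ is nonincreasing, $\int_0^Ywe_\pm\ge h_\pm\int_0^Yw$. Choosing $z=h_\pm/(2a)$ gives

$$\int_0^\infty w(y)\big(e_\pm(y)-ay\big)_+dy\ge\frac{zh_\pm-az^2}{1+z}=\frac{h_\pm^2}{4a+2h_\pm}.$$

Sum over the two signs and apply Cauchy–Schwarz:

$$U_{H^2}\ge\frac{\tau H^4}{8a+2H^2}.$$

For $\varepsilon\ge1$ we have $\tau\ge0.46$ and $a\le2e^{-\varepsilon}$. The upper bound on $n^*$ now gives (5). ∎
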